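\documentclass[reqno]{amsart}

\usepackage{fullpage,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\MB}{\mathcal{M}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\li}{\ell^\infty}
\newcommand{\Dhat}{\hat{\Delta}}
\newcommand{\AUF}{A_u(F)}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{A short computation of the Martin boundaries of the duals of free unitary quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Malacarne and Neshveyev proved that if $F$ is not a unitary $2$-by-$2$ matrix, then every generating finitely supported measure on $\Irr(\AUF)$ has as its Martin compactification the end compactification of Vaes and Vander Vennet. We give a short proof of this theorem starting from the fusion rules. It needs no approximate commutation relations for intertwiners, no perturbation of Green kernels and no prior knowledge of Martin boundaries of trees.
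\end{abstract}

\maketitle

\section*{Introduction}

For a random walk with bounded jumps on a tree, one expects the Martin boundary to be the space of ends. For free groups this was established by Dynkin and Malyutov~\cite{DM} in the nearest neighbor case and by Derriennic~\cite{D} for all finite range walks. Picardello and Woess~\cite{PW} treated nonhomogeneous walks on general trees, and Ancona~\cite{A} passed from trees to hyperbolic graphs.

On the quantum side, following the work of Biane~\cite{Bi} and Izumi~\cite{I}, Martin boundaries of discrete quantum groups were defined by Neshveyev and Tuset~\cite{NT1}. They were computed for the dual of $SU_q(2)$ in~\cite{NT1} and for the duals of free orthogonal quantum groups by Vaes and Vergnioux~\cite{VV}. For the dual $\Gamma$ of a free unitary quantum group $\AUF$, Vaes and Vander Vennet~\cite{VVV} constructed an end compactification $\BB\subset\li(\Gamma)$ and used it to describe the Poisson boundary. Malacarne and Neshveyev~\cite{MN} then showed that $\BB$ is the Martin compactification. Our aim is to give a simpler proof of their theorem, in the same generality.

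The proof in~\cite{MN}, which is the only one we know of, treats the spectral subspaces of the adjoint action one at a time. On each of them the Markov operator becomes a real matrix indexed by a branch of the tree $I=\Irr(\AUF)$. Norm estimates and approximate commutation relations for intertwiners show that this matrix is exponentially close to the classical transition matrix. The two Green kernels are then compared using almost multiplicativity along geodesics, and the theorem of Picardello and Woess is applied to the tree and to its branches. It is noted in~\cite{MN} that the more direct strategy of~\cite{VV} seemed to require unavailable information on classical Green functions.

We avoid all of these steps by means of two observations. The first is that the Martin kernel is generated, through a cocycle identity, by two elements $c_\alpha$ and $c_\beta$, one for each fundamental representation. Each of them is built from one projection and ratios $h(ta)/h(t)$, where $h$ is the classical Green function with pole at the empty word and $a$ is a letter. The letter is attached on the right, whereas the walk changes words on the left, so these ratios are not a priori classical Martin kernels. The second observation is that, after rescaling by the quantum dimension, attaching a letter on the right commutes with the walk outside a finite set. Hence the shifted Green function is a finite linear combination of Green functions. This controls the ratios, and it also gives a proof of their continuity in a few lines.

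Several of our tools are borrowed. The cocycle point of view on the Martin kernel comes from~\cite{NT1}, and ratio limits of the Green function already drive the computations in~\cite{NT1,VV}. The rescaling by the quantum dimension is used in~\cite{MN}. Our description of $\BB$ by creation operators follows the one given by Habbestad and Neshveyev~\cite{HN} in the free orthogonal case. Deducing continuity from a Harnack inequality by shrinking oscillations is a standard device of potential theory, see, e.g.,~\cite{AS}. Apart from Banica's fusion rules and the general facts collected in Section~\ref{s1}, everything we use is proved below, including the required part of~\cite[Theorem~3.2]{VVV}.

\section{Preliminaries}\label{s1}

\subsection{Compact and discrete quantum groups}

Our conventions are those of~\cite{NT,MN}. Let $G$ be a compact quantum group with dual $\Gamma$, let $I=\Irr(G)$, and let $H_s$ be the space of a representation of class $s\in I$. We denote the trivial class by $e$ and the conjugate of $s$ by $\bar s$. We write $t\prec r\otimes s$ if $t$ occurs in $r\otimes s$, and $m^t_{rs}$ for its multiplicity.

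An element of $\li(\Gamma)$ is a bounded family $b=(b_s)_{s\in I}$ with $b_s\in B(H_s)$. The finitely supported families form $c_c(\Gamma)$, whose closure is $c_0(\Gamma)$. The center of $\li(\Gamma)$ is $\li(I)$, and $\delta_s$ stands for the unit of $B(H_s)$. The comultiplication $\Dhat$ is the coassociative $*$-homomorphism determined by
\begin{equation}\label{eq:Delta}
\Dhat(b)_{r,s}V=Vb_t\quad\text{for every intertwiner}\quad V\colon H_t\to H_r\otimes H_s.
\end{equation}

The Woronowicz character is a family of positive invertible operators $\rho_s\in B(H_s)$ with $\Dhat(\rho)=\rho\otimes\rho$. The quantum dimension is $d(s)=\Tr\rho_s=\Tr\rho_s^{-1}$. There are orthonormal bases $(\zeta_i)_i$ of $H_{\bar s}$ and $(\xi_i)_i$ of $H_s$ such that
\begin{equation}\label{eq:invariant}
\sum_i\rho_{\bar s}^{1/2}\zeta_i\otimes\xi_i\in H_{\bar s}\otimes H_s\quad\text{is an invariant vector.}
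\end{equation}

\subsection{Quantum random walks}

A probability measure $\mu$ on $I$ defines the Markov operator
$$
P_\mu=\sum_r\mu(r)(\phi_r\otimes\iota)\Dhat,\qquad\text{where}\quad \phi_r(b)=d(r)^{-1}\Tr(b_r\rho_r^{-1}).
$$
Coassociativity gives $\Dhat P_\mu=(P_\mu\otimes\iota)\Dhat$. On $\li(I)$ the operator $P_\mu$ acts by
\begin{equation}\label{eq:P}
(P_\mu f)(s)=\sum_{r,t}\mu(r)\,m^t_{rs}\,\frac{d(t)}{d(r)d(s)}\,f(t).
\end{equation}
The measure $\mu$ is \emph{generating} if this Markov chain on $I$ is irreducible. By Frobenius reciprocity, the measure $\check\mu(s)=\mu(\bar s)$ is then generating too.

Suppose that the chain is irreducible and transient; in our setting transience is automatic, see Section~\ref{s4}. The \emph{Green kernel} and the \emph{Martin kernel} are the maps $c_c(\Gamma)\to\li(\Gamma)$ given by
$$
G_\mu(b)=\sum_{n\ge0}P_\mu^n(b),\qquad K_\mu(b)=G_\mu(\delta_e)^{-1}G_\mu(b),
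$$
see~\cite{NT1}. Here $G_\mu(\delta_e)$ is a strictly positive function on $I$, and $K_\mu(\delta_e)=1$. The \emph{Martin compactification} $C(\bar\Gamma_{M,\mu})$ is the C$^*$-algebra generated by $c_c(\Gamma)$ and $K_{\check\mu}(c_c(\Gamma))$. Its quotient by $c_0(\Gamma)$ is the \emph{Martin boundary} $C(\partial\Gamma_{M,\mu})$.

\subsection{Free unitary quantum groups}

From now on $G=\AUF$ is the free unitary quantum group~\cite{VDW}, where $F$ is an invertible matrix of size at least $2$, normalized so that
$$
\Tr(F^*F)=\Tr((F^*F)^{-1})=q+q^{-1},\qquad 0<q\le1.
$$
We assume throughout that $F$ is not a unitary $2$-by-$2$ matrix, which means that $q<1$.

By Banica's theorem~\cite{B}, $I$ is the free monoid on two letters $\alpha$ and $\beta$. Conjugation reverses a word and interchanges the letters, and
\begin{equation}\label{eq:fusion}
r\otimes s\cong\bigoplus_{x,y,z\,:\ r=xz,\ s=\bar zy}xy.
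\end{equation}
The summands have distinct lengths, and there are at most $|r|+1$ of them. If $x_1,\dots,x_m$ are the maximal alternating blocks of a word $x$, then
\begin{equation}\label{eq:dim}
d(x)=\prod_i[|x_i|+1]_q,\qquad\text{where}\quad [k+1]_q=q^{-k}+q^{-k+2}+\dots+q^k.
\end{equation}
As $q<1$, it follows that
\begin{equation}\label{eq:dimbound}
d(x)\ge q^{-|x|}\quad\text{and}\quad d(x)>|x|+1\qquad\text{for all}\ \ x\ne e.
\end{equation}

\section{Topological boundary and creation operators}\label{s2}

Let $\bar I$ be the compact space of words that are finite or infinite to the left. A bounded function on $I$ belongs to $C(\bar I)$ exactly when its oscillation on the branch $Iv=\{tv:t\in I\}$ tends to zero as $|v|\to\infty$. The indicator functions $\chi_v$ of the branches span a dense subspace of $C(\bar I)$.

The symbol $a$ will always denote a letter. Let $t^-$ be the word $t$ with its last letter deleted, and put $e^-=e$. For a function $f$ on $I$ and $v\in I$, define
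$$
f^v(t)=f(tv),\qquad f^-(t)=f(t^-).
$$
Both operations preserve $C(\bar I)$. We will also need the function $\theta_a=d/d^a$. By~\eqref{eq:dim}, $\theta_a(t)=[k]_q/[k+1]_q$, where $k$ is the length of the last alternating block of $ta$. On a branch $Iv$, the number $k$ is either constant or larger than $|v|$. Since $[k]_q/[k+1]_q\to q$, we see that $\theta_a$ is a positive invertible element of $C(\bar I)$.

A word $x=a_1\dots a_n$ occurs exactly once in $a_1\otimes\dots\otimes a_n$. As in~\cite{VV,MN}, we take the corresponding subspace of $H_{a_1}\otimes\dots\otimes H_{a_n}$ as $H_x$, and write $p_x$ for the projection onto it. Then $H_{yx}\subset H_y\otimes H_x$. The maps
$$
\psi_{yx,x}\colon B(H_x)\to B(H_{yx}),\qquad \psi_{yx,x}(X)=p_{yx}(1\otimes X)|_{H_{yx}},
$$
are contractive and satisfy $\psi_{zyx,yx}\psi_{yx,x}=\psi_{zyx,x}$. The compactification of Vaes and Vander Vennet is the closed subspace
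\begin{equation}\label{eq:B}
\BB=\Big\{b\in\li(\Gamma):\ \lim_{|x|\to\infty}\ \sup_{y\in I}\|b_{yx}-\psi_{yx,x}(b_x)\|=0\Big\},
\end{equation}
and their boundary is $\BB_\infty=\BB/c_0(\Gamma)$.

We regard $\li(\Gamma)$ as the algebra of block diagonal operators on $\FF=\bigoplus_{t\in I}H_t$. For $\xi\in H_x$, define the creation operator $S_\xi\in B(\FF)$ by
$$
S_\xi\zeta=p_{tx}(\zeta\otimes\xi)\in H_{tx}\qquad(\zeta\in H_t).
$$
For $\xi\in H_x$ and $\eta\in H_y$ we have $S_\eta S_\xi=S_{p_{xy}(\xi\otimes\eta)}$. So if $x=a_1\dots a_n$, then the operators $S_\xi$, $\xi\in H_x$, form the linear span of the products $S_{\zeta_n}\cdots S_{\zeta_1}$ with $\zeta_k\in H_{a_k}$.

\begin{lemma}\label{lem:span}
The space $\BB$ is the closed linear span of the operators $S_\xi fS_\eta^*$, where $f\in C(\bar I)$, $x\in I$ and $\xi,\eta\in H_x$. In particular, it contains $C(\bar I)$ and $c_0(\Gamma)$.
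\end{lemma}

\begin{proof}
The operator $b=S_\xi fS_\eta^*$ is block diagonal and vanishes outside $Ix$, and $b_{tx}=f(t)\psi_{tx,x}(\xi\eta^*)$, where $\xi\eta^*$ denotes the rank one operator. Hence
$$
b_{ytx}-\psi_{ytx,tx}(b_{tx})=(f(yt)-f(t))\,\psi_{ytx,x}(\xi\eta^*),
$$
and therefore $b\in\BB$. Taking $f=\delta_e$ we get a spanning set of $c_c(\Gamma)$.

Conversely, given $b\in\BB$, keep its blocks at the words of length less than $n$, and replace $b_{yx}$ by $\psi_{yx,x}(b_x)$ for $|x|=n$ and $y\in I$. The result is a linear combination of the above operators with $f=\delta_e$ or $f=1$. By~\eqref{eq:B}, it converges to $b$ as $n\to\infty$.
\end{proof}

Fix a letter $a$ and let $\Delta_a\colon\li(\Gamma)\to\li(\Gamma)\otimes B(H_a)$ be the component of $\Dhat$ with second leg in $B(H_a)$. Take the bases from~\eqref{eq:invariant} for $s=a$, and put
$$
\eta_i=\rho_{\bar a}^{1/2}\zeta_i,\qquad S_i=S_{\xi_i},\qquad T_i=S_{\eta_i}\theta_{\bar a}^{1/2}.
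$$
Note that $(\eta_i)_i$ is a basis of $H_{\bar a}$. Using the basis $(\xi_i)_i$, we write the elements of $\li(\Gamma)\otimes B(H_a)$ as matrices over $\li(\Gamma)$.

\begin{lemma}\label{lem:Delta}
The matrix $E_a=(T_iT_j^*)_{i,j}$ is a projection. For all $b\in\li(\Gamma)$ and $f\in\li(I)$ we have
\begin{gather}
\Delta_a(b)=(S_i^*bS_j+T_ibT_j^*)_{i,j},\qquad \Delta_a(b)E_a=(T_ibT_j^*)_{i,j},\label{eq:Delta-b}\\
\Delta_a(f)=f^a(1-E_a)+f^-E_a.\label{eq:Delta-f}
\end{gather}
\end{lemma}

\begin{proof}
Define $V,W\colon\FF\to\FF\otimes H_a$ by $V\zeta=\sum_iS_i^*\zeta\otimes\xi_i$ and $W\zeta=\sum_iT_i\zeta\otimes\xi_i$. The operator $V$ is the inclusion $H_{ta}\to H_t\otimes H_a$ on every $H_{ta}$, and it is zero on the remaining summands of $\FF$.

By~\eqref{eq:invariant}, $W$ restricts to an intertwiner $H_t\to H_{t\bar a}\otimes H_a$, so $W^*W$ is a scalar on $H_t$. Since $\sum_i\eta_i\eta_i^*=\rho_{\bar a}$, we have
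$$
\Tr(\rho_tW^*W|_{H_t})=\theta_{\bar a}(t)\Tr\big(p_{t\bar a}(\rho_t\otimes\rho_{\bar a})\big)=\theta_{\bar a}(t)\,d(t\bar a)=\Tr\rho_t.
$$
Thus this scalar is $1$, and $W$ is an isometry.

By~\eqref{eq:fusion}, $t\otimes a$ is $ta\oplus t^-$ if $t$ ends in $\bar a$, and $ta$ otherwise. So $V$ and $W$ have complementary orthogonal ranges, and~\eqref{eq:Delta} gives $\Delta_a(b)=VbV^*+WbW^*$. All the claims follow, as $E_a=WW^*$.
\end{proof}

The next result is essentially contained in~\cite[Theorem~3.2]{VVV}. We include a proof modeled on~\cite{HN}, which shows that no estimates are concealed in it.

\begin{proposition}\label{prop:B}
The space $\BB$ is a C$^*$-algebra. For each letter $a$, the algebra $\BB\otimes B(H_a)$ contains $E_a$ and $\Delta_a(\BB)$.
\end{proposition}

\begin{proof}
Let $\TT$ be the $*$-algebra generated by $C(\bar I)$ and the operators $S_\xi$, $\xi\in H_\alpha\cup H_\beta$. For $\xi\in H_a$, $\eta\in H_{\bar a}$ and $f\in C(\bar I)$ we have
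$$
fS_\xi=S_\xi f^a,\qquad S_\xi^*S_\eta=0,\qquad S_i^*S_j=\delta_{ij}1-S_{\eta_i}\theta_{\bar a}S_{\eta_j}^*.
$$
The last identity, a form of Wenzl's recursion, is~\eqref{eq:Delta-b} for $b=1$. These relations and their adjoints allow us, in any product of generators, to move the creation operators to the left and their adjoints to the right. Hence $\TT$ is spanned by the operators $S_\xi fS_\eta^*$ with $f\in C(\bar I)$, $\xi\in H_x$, $\eta\in H_y$ and $x,y\in I$.

Such an operator maps $H_{ty}$ into $H_{tx}$ and kills the other summands of $\FF$, so its diagonal blocks are zero if $x\ne y$. By Lemma~\ref{lem:span}, $\BB$ is therefore the closure of the $*$-algebra $\TT_0=\TT\cap\li(\Gamma)$. Since $S_i,T_i\in\TT$, Lemma~\ref{lem:Delta} shows that the entries of $E_a$ and of $\Delta_a(b)$, $b\in\TT_0$, lie in $\TT_0$.
\end{proof}

\section{Identification of the Martin boundary}\label{s3}

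We can now state the theorem of Malacarne and Neshveyev.

\begin{theorem}[{\cite[Theorem~3.1]{MN}}]\label{thm:main}
Let $\Gamma$ be the dual of $\AUF$, where $F$ is not a unitary $2$-by-$2$ matrix, and let $\mu$ be a generating probability measure on $I$ with finite support. Then $C(\bar\Gamma_{M,\mu})=\BB$, and consequently $C(\partial\Gamma_{M,\mu})=\BB_\infty$.
\end{theorem}

We abbreviate
$$
\MB=C(\bar\Gamma_{M,\mu}),\qquad \nu=\check\mu,\qquad K=K_\nu,\qquad h=G_\nu(\delta_e).
$$
All we need to know about the classical random walk is the following proposition, which is proved in the next section.

\begin{proposition}\label{prop:classical}
The function $h$ and the kernel $K$ have the following properties:
\begin{enumerate}
\item[(i)] there is a constant $C$ such that $h(t)\le Cq^{|t|}$ for all $t\in I$;
\item[(ii)] for each letter $a$, the function $h^a/h$ is an invertible element of $C(\bar I)$;
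\item[(iii)] $\chi_v\in K(c_c(I))$ for all $v\in I$, and hence $C(\bar I)\subset\MB$.
\end{enumerate}
\end{proposition}

On the branch $Ia$ the function $h^-/h$ agrees with $(h/h^a)^-$. So by (ii) it is an invertible element of $C(\bar I)$ as well. By~\eqref{eq:Delta-f} and Proposition~\ref{prop:B}, it follows that
\begin{equation}\label{eq:c}
c_a:=h^{-1}\Delta_a(h)=\frac{h^a}{h}(1-E_a)+\frac{h^-}{h}E_a
\end{equation}
is an invertible element of $\BB\otimes B(H_a)$.

Let $b\in c_c(\Gamma)$. Then $\Delta_a(b)\in c_c(\Gamma)\otimes B(H_a)$, and since $\Delta_aP_\nu=(P_\nu\otimes\iota)\Delta_a$, we have
$$
(G_\nu\otimes\iota)\Delta_a(b)=\Delta_a(G_\nu(b))=\Delta_a(h)\Delta_a(K(b)).
$$
Dividing by $h$ we obtain the cocycle identity
\begin{equation}\label{eq:cocycle}
(K\otimes\iota)\Delta_a(b)=c_a\,\Delta_a(K(b)).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Step 1: $\MB\subset\BB$.} It suffices to show that $K(B(H_t))\subset\BB$ for all $t$, which we do by induction on $|t|$. For $t=e$ this holds because $K(\delta_e)=1$. Suppose it holds for the words of length at most $|t|$, and take $b\in B(H_t)$ and a letter $a$. By Proposition~\ref{prop:B}, the right hand side of~\eqref{eq:cocycle} lies in $\BB\otimes B(H_a)$. By~\eqref{eq:Delta-b}, this means that
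$$
K(S_i^*bS_j)+K(T_ibT_j^*)\in\BB\qquad\text{for all}\ \ i,j.
$$
The first term is in $\BB$, since $S_i^*bS_j\in B(H_{t^-})$. Hence so is the second. The spaces $T_iH_t$ together span $H_{t\bar a}$, so the operators $T_ibT_j^*$ span $B(H_{t\bar a})$ as $b$, $i$ and $j$ vary. This completes the induction.

\smallskip

\emph{Step 2: $\MB\otimes B(H_a)$ contains $\Delta_a(\MB)$ and $E_a$.} Taking $b=\delta_e$ in~\eqref{eq:cocycle}, we see that $c_a$ belongs to the unital C$^*$-algebra $\MB\otimes B(H_a)$. Hence so does $c_a^{-1}$. Now~\eqref{eq:cocycle} shows that $\Delta_a$ maps the generators of $\MB$, and thus all of $\MB$, into $\MB\otimes B(H_a)$.

Since $C(\bar I)\subset\MB$, the set
$$
J=\{g\in C(\bar I): gE_a\in\MB\otimes B(H_a)\}
$$
is an ideal in $C(\bar I)$. We have to show that $1\in J$. By~\eqref{eq:Delta-f} and~\eqref{eq:c},
$$
(f^--f^a)E_a=\Delta_a(f)-f^a\qquad\text{and}\qquad \Big(\frac{h^-}{h}-\frac{h^a}{h}\Big)E_a=c_a-\frac{h^a}{h}.
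$$
So $J$ contains $f^--f^a$ for every $f\in C(\bar I)$, and it contains $h^-/h-h^a/h$.

If $1\notin J$, then all these functions vanish at some point $\omega\in\bar I$. The vanishing of the functions $f^--f^a$ means that $\omega^-=\omega a$. In particular, $\omega$ is infinite. Let $a'$ be its last letter and put $w=a'a$. Then $\omega^-=\omega^-w$, so $\omega^-=\cdots www$ and $\omega=\lim_nw^na'$. As $h^a/h$ and $h^-/h$ have the same nonzero value at $\omega$, we get
$$
\frac{h(w^{n+1})}{h(w^n)}=\frac{h^a(w^na')}{h^-(w^na')}\to1.
$$
This is impossible, since $h(w^n)\le Cq^{2n}$ and $q<1$.

\smallskip

\emph{Step 3: $\BB\subset\MB$.} By Step 2 and the second formula in~\eqref{eq:Delta-b}, we have $T_i\MB T_j^*\subset\MB$. Since $\theta_{\bar a}^{-1/2}\in\MB$, this gives $S_\xi\MB S_\eta^*\subset\MB$ for all $\xi,\eta\in H_{\bar a}$. The letter $a$ was arbitrary, so by iteration the same is true for all $\xi,\eta\in H_x$ and $x\in I$. As $C(\bar I)\subset\MB$, Lemma~\ref{lem:span} yields $\BB\subset\MB$.
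\end{proof}

\section{Ratios of the Green function}\label{s4}

It remains to prove Proposition~\ref{prop:classical}. Choose $N\ge1$ such that $\nu$ is supported on words of length at most $N$. By~\eqref{eq:P}, on functions on $I$ we have $P_\nu f=d^{-1}A(df)$, where
$$
(Af)(s)=\sum_r\frac{\nu(r)}{d(r)}\sum_{t\prec r\otimes s}f(t).
$$
The inner sum has at most $|r|+1$ terms, and $\nu$ is not concentrated at $e$. So by~\eqref{eq:dimbound} the norm of $A$ on $\li(I)$ is at most $\sum_r\nu(r)(|r|+1)/d(r)<1$. In particular, the walk is transient. Put
$$
R=(1-A)^{-1}=\sum_{n\ge0}A^n,\qquad \gamma=R\delta_e.
$$
The operator $R$ preserves positivity. The function $\gamma$ is bounded, and it is strictly positive by irreducibility. We have
\begin{equation}\label{eq:gamma}
h=\gamma/d\qquad\text{and}\qquad K(\varphi)=R(d\varphi)/\gamma\quad\text{for}\ \ \varphi\in c_c(I).
\end{equation}

Let $\HH$ be the space of bounded real functions $f$ on $I$ such that $(Af)(s)=f(s)$ whenever $|s|\ge N$, and let $\HH_+=\{f\in\HH: Af\le f\}$. Every $f\in\HH$ is a finite combination of Green functions:
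\begin{equation}\label{eq:Riesz}
f=R(f-Af)=\sum_{|s|<N}(f-Af)(s)\,R\delta_s.
\end{equation}
In particular, the elements of $\HH_+$ are nonnegative. Note that $\gamma\in\HH_+$.

The key point is that these two sets are stable under shifts.

\begin{lemma}\label{lem:shift}
If $f\in\HH$ and $v\in I$, then $f^v\in\HH$. Moreover, $f^v\in\HH_+$ if $f\in\HH_+$, and also if $f\ge0$ and $|v|\ge N$.
\end{lemma}

\begin{proof}
By~\eqref{eq:fusion}, if $t\prec r\otimes s$, then $tv\prec r\otimes sv$. When $|s|\ge|r|$, the cancellations cannot reach $v$, so all summands of $r\otimes sv$ arise in this way. The second fact gives $(A(f^v))(s)=(Af)(sv)=f^v(s)$ for $|s|\ge N$, so $f^v\in\HH$. The first gives $A(f^v)\le(Af)^v$ for $f\ge0$. It remains to note that under either of the additional assumptions we have $f\ge0$ and $(Af)^v\le f^v$.
\end{proof}

Next we have a Harnack inequality.

\begin{lemma}\label{lem:Harnack}
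For every $f\in\HH$ the function $f/\gamma$ is bounded. There is $\eps\in(0,1)$ such that every $f\in\HH_+$ satisfies $\eps c\gamma\le f\le\eps^{-1}c\gamma$ for some $c\ge0$ depending on $f$.
\end{lemma}

\begin{proof}
Given $s,t\in I$, irreducibility provides $n$ and $\kappa>0$ with $A^n\delta_s\ge\kappa\delta_t$. Then $R\delta_s\ge RA^n\delta_s\ge\kappa R\delta_t$. Hence there is $\eps\in(0,1)$ such that $\eps\gamma\le R\delta_s\le\eps^{-1}\gamma$ for the finitely many $s$ with $|s|<N$. Now apply~\eqref{eq:Riesz}, with $c=\sum_s(f-Af)(s)$.
\end{proof}

\begin{lemma}\label{lem:cont}
For every $f\in\HH$ we have $f/\gamma\in C(\bar I)$.
\end{lemma}

\begin{proof}
Let $m(v)$ and $M(v)$ be the infimum and the supremum of $f/\gamma$ on $Iv$. Take $u,v\in I$ with $|u|=N$. By Lemma~\ref{lem:shift}, $g=f^v-m(v)\gamma^v$ is a nonnegative element of $\HH$, and both $g^u$ and $\gamma^{uv}$ lie in $\HH_+$. By Lemma~\ref{lem:Harnack}, the infimum of
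$$
g^u/\gamma^{uv}=(f/\gamma)^{uv}-m(v)
$$
is at least $\eps^4$ times its supremum. That is, $m(uv)-m(v)\ge\eps^4(M(uv)-m(v))$. Therefore
$$
M(uv)-m(uv)\le(1-\eps^4)(M(uv)-m(v))\le(1-\eps^4)(M(v)-m(v)).
$$
So the oscillation of $f/\gamma$ on $Iv$ tends to zero geometrically as $|v|\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:classical}]
Since $h=\gamma/d$ and $\gamma$ is bounded, (i) follows from~\eqref{eq:dimbound}.

By Lemma~\ref{lem:shift}, $\gamma^a$ is a nonzero element of $\HH_+$. So $\gamma^a/\gamma$ lies in $C(\bar I)$ by Lemma~\ref{lem:cont}, and it is bounded away from zero by Lemma~\ref{lem:Harnack}. As $h^a/h=\theta_a\gamma^a/\gamma$, this proves (ii).

Finally, let $v\in I$. If $|s|\ge N+|v|$ and $|r|\le N$, then every $t\prec r\otimes s$ has the same last $|v|$ letters as $s$. For such $s$ we thus have $(A(\chi_v\gamma))(s)=\chi_v(s)(A\gamma)(s)=\chi_v(s)\gamma(s)$. Hence the function $\varphi=d^{-1}(1-A)(\chi_v\gamma)$ has finite support, and $K(\varphi)=\chi_v$ by~\eqref{eq:gamma}. This proves (iii).
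\end{proof}

\begin{remark}
By~\eqref{eq:gamma} and~\eqref{eq:Riesz}, the functions $f/\gamma$, $f\in\HH$, are linear combinations of classical Martin kernels. So Lemma~\ref{lem:cont} could also be deduced from the theorem of Picardello and Woess~\cite{PW}. What the quantum problem requires beyond that theorem is the information that $\gamma^a$ is such a function $f$, and this is supplied by Lemma~\ref{lem:shift}.
\end{remark}

\end{document}
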